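# Computing the Euclidean Integral Fréchet Distance to High Precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integral Fréchet distance (continuous dynamic time warping) of two polygonal curves in Euclidean space can be transcendental, so to compute it means to compute its digits. We determine how much time this takes. Let the curves have $n$ segments, let them be described by $B$ bits, and put $N=B+\lceil\log(1/\varepsilon)\rceil$. We give a $(1+\varepsilon)$-approximation algorithm that runs in $N^{O(\log n)}$ time in every dimension. The running time of the scheme of Maheshwari, Sack and Scheffer can be exponential in $N$.

We also show that the exponent is optimal. Under the Exponential Time Hypothesis, no algorithm runs in $N^{o(\log n)}$ time, even in the plane. In particular, none is polynomial in the input length and $\log(1/\varepsilon)$.

## 1 Introduction

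The Fréchet distance compares two curves by traversing both monotonically and recording the largest distance between the two moving points. A single outlier can therefore determine its value. The *integral Fréchet distance* replaces the maximum by an integral. It was proposed for map matching by Brakatsoulas et al. [6], who noted that no algorithm for it was known, and was studied by Buchin [10].

Under the Euclidean norm, the distance cannot be computed exactly by algebraic operations [7]. The standard substitute for an exact algorithm is one whose running time is polynomial in the input length and in the number of digits requested. Such an algorithm exists for shortest paths through regions of constant weight [15]. We show that the integral Fréchet distance behaves differently: quasi-polynomial time is sufficient and, under a standard hypothesis, necessary.

### 1.1 Problem Definition

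Let $T_1,T_2$ be polygonal curves in $\mathbb R^d$ with at most $n\ge2$ segments each, parametrized by arc length. Their vertices are rational and take $B$ bits in total. A *matching* is a pair of nondecreasing Lipschitz surjections $\alpha_i:[0,1]\to[0,|T_i|]$. The integral Fréchet distance is
$$\mathcal F_S(T_1,T_2)=\inf_{(\alpha_1,\alpha_2)}\int_0^1\|T_1(\alpha_1(t))-T_2(\alpha_2(t))\|_2\,\big(\alpha_1'(t)+\alpha_2'(t)\big)\,dt .$$
Dividing by $|T_1|+|T_2|$ gives the *average Fréchet distance*, to which our results apply equally.

Given $\varepsilon\in(0,1)$, we want $\mathcal F_S$ up to a factor $1+\varepsilon$. We write $N=B+\lceil\log(1/\varepsilon)\rceil$ and count bit operations.

The Exponential Time Hypothesis (ETH) implies that 3-SAT with $\nu$ variables and $O(\nu)$ clauses cannot be decided in $2^{o(\nu)}$ time [13].

### 1.2 Related Work

Alt and Godau [2] compute the ordinary Fréchet distance in $O(n^2\log n)$ time. For the integral version in the plane, Maheshwari, Sack and Scheffer [14] obtain a $(1+\varepsilon)$-approximation in $O(\zeta^4n^4/\varepsilon^2)$ time, where $\zeta$ is the largest ratio of two segment lengths. They also determine the optimal matchings of two segments, a result we use.

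Buchin, Nusser and Wong [9] solve the one-dimensional problem exactly in $O(n^5)$ time by propagating piecewise quadratic functions. Buchin, Buchin, Swiadek and Wong extend this propagation to polygonal norms in the plane, without a polynomial time bound [7]. They also give a $(5+\varepsilon)$-approximation in $O(n^5/\sqrt\varepsilon)$ time for every fixed planar norm [8]. For the Euclidean norm the cost functions are not piecewise algebraic, so there are no quadratic pieces to count.

Ergür and Khowala [11] give a scheme, polynomial in $1/\varepsilon$, for a variant with squared distances and a different length element. Like them, we propagate functions using interpolation and real algebraic geometry. Our contribution on the algorithmic side is the bound on the complexity of these functions.

Several other ideas come from elsewhere. Bounds of the form $n^{\Theta(\log n)}$ are known for parametric shortest paths through work of Gusfield and Carstensen; see [12]. Ordered families of minimizers, viewed as orbits of area-preserving maps, are the subject of Aubry–Mather theory [3]. Covering orbits by holomorphic charts goes back to Yomdin [18]. Our lower bound generates high frequencies from low ones, as in control theory [1]. It also uses exponential sums obtained by quadrature [5], and encodes satisfiability in sparse trigonometric polynomials, in the spirit of Plaisted [16].

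### 1.3 Contributions

- We compute a $(1+\varepsilon)$-approximation of $\mathcal F_S$ in $N^{O(\log n)}$ time (Theorem 1). Both $\zeta$ and $1/\varepsilon$ enter only through their logarithms. Hence the problem is not NP-hard unless NP has quasi-polynomial algorithms.
- Under ETH, no algorithm runs in $N^{o(\log n)}$ time, even for plane curves (Theorem 2).
- The algorithm rests on a structural result. The cost function on a cell boundary can be approximated to $b\ge B$ bits by $b^{O(\log n)}$ polynomial pieces (Lemma 2).

## 2 Preliminaries

The *parameter space* is $P=[0,|T_1|]\times[0,|T_2|]$, with weight $w(x,y)=\|T_1(x)-T_2(y)\|_2$. The vertices of the curves divide $P$ into *cells*, whose sides are the *parameter edges*. A monotone path $\pi$ has weighted length $|\pi|_w=\int_\pi w\,(dx+dy)$.

Let $V(p)$ be the least weighted length of a monotone path from the origin to $p$. The minimum exists by compactness, and $\mathcal F_S$ is the value of $V$ at the top right corner. Extending or clamping a path shows that $V$ is $2^{O(B)}$-Lipschitz.

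Put $\rho=w_y-w_x$. For two monotone paths with common endpoints, Green's theorem gives
$$|\pi|_w-|\pi'|_w=\iint_{\pi\text{ above }\pi'}\rho\;-\iint_{\pi\text{ below }\pi'}\rho ,\tag{1}$$
where the integrals are over the regions between the paths.

If the segments of a cell have unit directions $e_1,e_2$, then $e_1+e_2\perp e_1-e_2$. Inside the cell we therefore have
$$w^2=c_1s^2+c_2t^2+c_3,\qquad s=x-y-s_0,\quad t=x+y-t_0,$$
with $0\le c_1,c_2\le1$ and $c_3\ge0$. The line $s=0$ is the *axis* of the cell. In coordinates local to the cell, the constants are algebraic of bounded degree. Each is zero or has absolute value between $2^{-O(B)}$ and $2^{O(B)}$.

**Lemma 1** ([14]). *Let $p\le q$ be points of one cell. On each line $x+y=\mathrm{const}$, take the point of the rectangle spanned by $p$ and $q$ that is closest to the axis. These points form a shortest monotone path from $p$ to $q$.*

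Indeed, this path minimizes $w$ on each such line, and it still does if $c_3$ is increased. It has at most three segments, each horizontal, vertical or on the axis.

On a horizontal or vertical line we have $w^2=u^2+q$, where $u$ is a shifted arc length and $q$ is a quadratic polynomial in the coordinate of the line. A primitive of $w$ is
$$\tfrac12\big(uw+q\log(u+w)\big).\tag{2}$$
On the axis, $w$ is constant or (2) applies after scaling.

## 3 An Algorithm with Polylogarithmic Dependence on the Error

We sweep the cells and store an approximation of $V$ on every parameter edge. After each cell, we approximate the function just obtained afresh. The following lemma keeps the stored descriptions small.

**Lemma 2.** *There is a constant $c$ with the following property. For every $b\ge B$, on the top or right edge of any cell, $V$ is within $2^{-b}$ of a piecewise polynomial function with $b^{O(\log n)}$ pieces of degree at most $b^c$.*

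Fix $b$, put $e_0=2^{-b}$ and $r=b^c$, and parametrize each edge by $[0,1]$. Suppose that the approximations on the left and bottom edges of a cell have error at most $e\ge e_0$.

**Propagation.** By Lemma 1 and (2), the cost of crossing the cell is given by a formula with $O(1)$ square roots and logarithms. Add $2^{-O(b)}$ to $w^2$, round the constants, and replace the logarithm by Taylor polynomials on dyadic intervals. This gives a semialgebraic function of description size $\mathrm{poly}(b)$ with error at most $e_0$. The same method approximates $V$ on the left and bottom sides of $P$.

Minimizing over the entry point gives, on each of the two remaining edges of the cell, a function $G$ with $|G-V|\le2e$. Its graph is defined by a formula in $O(1)$ real variables. Hence we can evaluate $G$, and test its distance from a polynomial on an interval, in time polynomial in the size of that formula [4].

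**Compression.** Start with the interval $[0,1]$. Interpolate $G$ at $r+1$ Chebyshev nodes of the current interval, with rounding error at most $e_0$. Accept the interpolant if it is within $10(r+1)e$ of $G$. Otherwise halve the interval and recurse.

The rest of this section proves Lemma 2 and bounds the running time. The objects in the proof are never computed.

### 3.1 Reduction to an ordered family of orbits

Fix the top or right edge of a cell $C$. For each of its points, take the highest shortest path to that point and prolong it to the top right corner of $C$. These paths are nested, because shortest paths that meet can exchange their initial parts. So the set of grid vertices on or below the path changes $O(n^2)$ times. Between changes, all paths run through one sequence of cells $C_1,\dots,C_k=C$, with $k<2n$. It suffices to treat one such sequence.

Let $z_l$ be the value of $x-y$ where the path leaves $C_l$. The vector $(z_1,\dots,z_k)$ ranges over a polytope $\Pi$. Each $z_l$ lies in an interval. If $C_l$ is entered and left through opposite sides, then $z_l-z_{l-1}$ satisfies one further inequality. The cost is
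$$f_1(z_1)+\sum_{l\ge2}f_l(z_{l-1},z_l).$$
We must approximate its minimum $V_0(\tau)$ subject to $z_k=\tau$.

Let $\vartheta=2^{-c'b}$ for a large constant $c'$, and replace $w$ by $\sqrt{w^2+\vartheta^2}$. By Lemma 1, $f_l$ is a sum of two univariate functions except in one case: the path consists of a segment perpendicular to the entry side, a bend, and a segment perpendicular to the exit side. This case occurs on one side of a line $z_{l-1}+z_l=\mathrm{const}$. At the bend,
$$s=z_{l-1}+z_l+\mathrm{const},\qquad t=\pm(z_l-z_{l-1})+\mathrm{const},\qquad \partial_1\partial_2f_l=-2c_1|s|/w .\tag{3}$$
By (1), each first derivative of $f_l$ is, up to signs, a value of $w$ plus an integral of $\rho$ along a segment. So the first derivatives are $2^{O(b)}$-Lipschitz.

Set $z_0=0$ and
$$g_l(z_{l-1},z_l)=f_l+\vartheta(z_l-z_{l-1})^2-\vartheta\sum\log(\text{slack}),$$
where the sum is over the inequalities of $\Pi$ whose largest index is $l$. Define
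$$E(\tau)=\min_{z}\ \sum_{l=1}^k g_l(z_{l-1},z_l)+(z_k-\tau)^2/\vartheta .$$

The polytope contains a ball of radius $2^{-O(B)}$, and both the cost and $V_0$ are $2^{O(B)}$-Lipschitz. This gives $E\ge V_0-2^{-2b}$. Moving a point a fraction $\vartheta$ of the way to the centre of the ball gives $E\le V_0+2^{-2b}$. Differentiating in the same direction at a minimizer shows that all its slacks are at least $2^{-O(b)}$.

All mixed derivatives satisfy $\kappa_l:=-\partial_1\partial_2g_l\ge2\vartheta$, and $\Pi$ is closed under coordinatewise minima and maxima. Hence each $\tau$ has a least minimizer, and it is nondecreasing in $\tau$ [17]. We call it the *orbit* of $\tau$.

A *run* is the set of orbits for $\tau$ in an interval. Cutting a run at a value of $z_l$, or of $z_{l-1}+z_l$, produces runs.

A *trajectory on $[i,j]$* is a sequence $z_i,\dots,z_j$ that is stationary in its inner coordinates. It has *momenta* $p_l=\partial_2g_l=-\partial_1g_{l+1}$, where only one expression applies at each end. Since $\kappa_l>0$, any one pair $(z_l,p_l)$ determines the trajectory. Its *record* is $(z_i,p_i,z_j,p_j,v)$, where $v=\sum_{i<l\le j}g_l$. Every orbit restricts to a trajectory on every $[i,j]\subseteq[0,k]$.

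**Lemma 3.**

(i) *For $l\ge1$, the coordinate $z_l$ of the orbit grows with $\tau$ at rate at least $2^{-O(nb)}$.*

(ii) *At an orbit near which all $g_l$ are smooth, $\partial z_j/\partial p_i\ge2^{-O(nb)}$ for $i<j$. The derivative is taken along trajectories with $z_i$ fixed.*

**Proof.** Subtract the stationarity equations of two orbits. Their differences $\xi_l\ge0$ satisfy
$$D_l\xi_l=\kappa_l\xi_{l-1}+\kappa_{l+1}\xi_{l+1},$$
where $\xi_{k+1}$ is the difference of the values of $\tau$. The coefficients are averaged second derivatives, bounded by some $D=2^{O(b)}$. Thus $\xi_l\ge2\vartheta\xi_{l+1}/D$, which proves (i).

For (ii), the derivatives $\xi_l=\partial z_l/\partial p_i$ satisfy the same recurrence, with $\xi_i=0$ and $\xi_{i+1}=1/\kappa_{i+1}$. The Hessian at the orbit is positive semidefinite. Evaluating it on $(\xi_{i+1},\dots,\xi_{l-1},x)$, padded with zeros, gives
$$\kappa_l\xi_{l-1}\xi_l-2\kappa_l\xi_{l-1}x+Dx^2\ge0 .$$
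The choice $x=\kappa_l\xi_{l-1}/D$ shows inductively that $\xi_l\ge\kappa_l\xi_{l-1}/D>0$. ∎

### 3.2 Charts

Fix $R=1000$ and a sufficiently small absolute constant $\delta>0$. We write $X=Y\pm e$ for $|X-Y|\le e$.

**Lemma 4.** *Let $g$ be holomorphic on $|z|<2$ with $|g|\le M$, and let $0<m\le M/2$. Then $[-1,1]$ can be cut into $\mathrm{poly}(\log(M/m))$ intervals $[z^\circ-r,z^\circ+r]$, with $\Omega(m/M)\le r\le1/(2R)$, such that*
$$g(z)=g(z^\circ)\pm\delta\big(|g(z^\circ)|+m\big)\quad\text{for all complex } z \text{ with } |z-z^\circ|\le Rr .$$

**Proof.** A Taylor polynomial $q$ of degree $d=O(\log(M/m))$ is within $\delta m/4$ of $g$ on $|z|\le3/2$. Let $c_0$ be a small constant. Halve intervals until the length is at most $c_0m/M$, or at most $(c_0/d)\min(1,\Delta)$, where $\Delta$ is the distance to the nearest root of $q$.

In the first case, the claim follows from Cauchy's estimate. In the second, each linear factor of $q$ changes by a factor $1\pm c_0R/d$ on the disc. At each scale, $O(d^2)$ intervals are halved. ∎

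**Definition.** A *chart for $[i,j]$ based at $i$* is a holomorphic map $(z,y)\mapsto(z,p,z',p',v)$ on a bidisc $|z-z^\circ|<2r$, $|y|<2$, with $z^\circ$ real, such that:

- (C1) real points are mapped to records of trajectories on $[i,j]$;
- (C2) $dz\wedge dp=dz'\wedge dp'$;
- (C3) $\partial_yp$ and $\partial_yz'$ have positive real part.

Its *core* is the real rectangle $|z-z^\circ|\le r$, $|y|\le1$. It *covers* the orbits whose records lie in the image of the core. It has *size* at most $\beta$ if its values are bounded by $2^\beta$ and $r,|\partial_yp|,|\partial_yz'|\ge2^{-\beta}$.

Charts based at $j$ are defined by reversing the order of the indices, which changes the signs of the momenta. A run is *$(W,\beta)$-covered on $[i,j]$* if, for each of the two ends, it is covered by at most $W$ charts of size at most $\beta$ based at that end.

**Lemma 5.** *After removing $\mathrm{poly}(b)$ intervals of $\tau$, each of length at most $\vartheta$, the remaining orbits form $\mathrm{poly}(b)$ runs. Each run is $(\mathrm{poly}(b),\mathrm{poly}(b))$-covered on every $[l-1,l]$, and all $g_l$ are smooth near its orbits.*

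**Proof.** Write $(z,z')=(z_{l-1},z_l)$. The formula for $g_l$ changes only across $O(1)$ lines on which $z$, $z'$ or $z+z'$ is constant.

In (2) we have $(u+w)(w-u)=q$. So each formula extends holomorphically as long as the following quantities do not vanish:

- the slacks;
- $O(1)$ positive quadratic polynomials in $z$ alone or in $z'$ alone;
- the value $c_1s^2+c_2t^2+c_3+\vartheta^2$ at the bend.

Collect the forms $z-c$, $z'-c$ and $z+z'-c$ that arise from the lines above, from the ends of the ranges of $z$ and $z'$, from the real parts of the roots of the quadratics, and from $s$. Call them *monotone forms*. At most one further form matters, namely $\phi=z'-z-c$. It is $\pm t$ or, up to sign, a slack. If there is none, take $\phi=z'-z$.

Let $\vartheta'=2^{-O(nb)}$ be sufficiently small. By Lemma 3(i), a monotone form has absolute value below $\vartheta'$ only on an interval of $\tau$ of length at most $\vartheta$. Remove these intervals. Cut the remaining runs wherever a monotone form passes one of the values $\pm(1+\delta)^j\vartheta'$.

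We cannot cut at values of $\phi$, since $\phi$ may oscillate. Instead, divide each run into $\mathrm{poly}(b)$ classes, in each of which $\phi$ varies by at most $\delta(|\phi|+\vartheta')$.

Fix an orbit of one class. Let $r_1$ be the least absolute value there of a monotone form involving $z$, capped at 1. Define $r_2$ likewise for $z'$, and let $r_3=|\phi|+\vartheta'$. Since $z$ and $z'$ move in the same direction along a run, the class satisfies
$$|\Delta z|\le O(\delta)r_1,\qquad|\Delta z'|\le O(\delta)r_2,\qquad|\Delta z'-\Delta z|\le O(\delta)r_3 .$$
For complex displacements obeying such bounds, every quantity in the list changes by a factor $1\pm O(\delta)$. By (3), so does $\kappa_l$.

If $r_3\le r_2$, use the coordinates $(z,z'-z)$ with radii $O(\delta)\min(r_1,r_2)$ and $O(\delta)r_3$. Otherwise use $(z,z')$ with radii $O(\delta)\min(r_1,r_3)$ and $O(\delta)r_2$. After normalizing the second coordinate, $(z,-\partial_1g_l,z',\partial_2g_l,g_l)$ is a chart that covers the class. The other end is symmetric. ∎

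### 3.3 Joining two intervals

The next lemma is the heart of the proof. When two intervals are joined, the number of runs grows by a polynomial factor, but the number of charts per run grows only by a constant factor.

**Lemma 6.** *Let $i<l<j$ and $\beta\ge nb$. Suppose that a run of the orbits retained in Lemma 5 is $(W,\beta)$-covered on $[i,l]$ and on $[l,j]$. Then it can be cut into $\mathrm{poly}(W,\beta)$ runs that are $(O(W),O(\beta))$-covered on $[i,j]$.*

**Proof.** We construct charts based at $i$; the other end is symmetric. We start from the charts based at $l$ for the two halves, and write $(z,p)=(z_l,p_l)$.

*Step 1: normalization.* By (C3) and Harnack's inequality, a core can be divided into $O(1)$ rectangles such that, on a much larger bidisc around each, both derivatives in (C3) are nearly constant. There the momentum is an injective, nearly affine function of $y$, and we may reparametrize by it.

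After multiplying $W$ and $\beta$ by constants, we may thus assume that every chart is defined for $|z-z^\circ|<Rr$, $|y|<R$, and satisfies
$$p=\varphi(z)+hy,\qquad h>0 .$$
Moreover, $\partial_yz_j$ (for the right half) or $-\partial_yz_i$ (for the left half) is a positive constant times $1\pm\delta$. Call $h$ the *thickness* of the chart.

*Step 2: matching the halves.* Consider two charts, one for each half, with data $\varphi,h$ and $\tilde\varphi,\tilde h$, whose core intervals in $z$ meet. Apply Lemma 4 on the shorter interval to $\varphi-\tilde\varphi$, with $m=\max(h,\tilde h)$. Cut the run at all resulting values of $z$, for all such pairs.

Fix one of the new runs and a chart $S$. Suppose that some orbit of the run is covered by $S$ and by a chart $\tilde S$ for the other half with $\tilde h\ge h$. Then the whole run lies over one interval $I$ produced for this pair. At that orbit $|\varphi-\tilde\varphi|\le2\tilde h$, so $|\varphi-\tilde\varphi|\le3\tilde h$ on the $R$-fold disc around $I$.

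Over this disc, the part $|y|<R/2$ of $S$ lies in the domain of $\tilde S$. Both half-records are therefore holomorphic functions of the coordinates $(z,y)$ of $S$. We call this a *double chart*.

Since $(z,p)$ determines a trajectory, the double chart gives the correct record for every orbit of the run that $S$ covers. Every orbit is handled by the thinner of its two charts. Hence $O(W)$ double charts suffice. It remains to turn each of them into a single chart based at $i$, after $\mathrm{poly}(\beta)$ further cuts.

*Step 3: controlling the slopes.* Rescale $z_i$ and $z_j$ by positive constants to functions $X,Y$ with $X_y=-1\pm\delta$ and $Y_y=1\pm\delta$. Put $\chi(z)=X(z,0)$ and replace the coordinate $y$ by $\chi(z)-X$. Now
$$X=\chi(z)-y,\qquad Y_y=1\pm O(\delta),\qquad p_y=h(1\pm O(\delta)),$$
and the covered orbits have $|y|\le2$.

Normalize the $z$-interval to $[-1,1]$. Apply Lemma 4 with $m=1$ to $\chi'$ and then to $Y_z(\cdot,0)$, and cut accordingly. Normalize a resulting interval to $[-1,1]$ again. Cauchy's estimate for $Y_{yz}$ now gives real constants $a_1,a_2$ with
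$$\chi'=a_1\pm O(\delta)(|a_1|+1),\qquad Y_z=a_2\pm O(\delta)(|a_2|+1)\qquad(|z|,|y|<R/4).$$

Along the run, $X$, $z$ and $Y$ are all nondecreasing. If $a=\min(a_1,a_2)<-5$, then two covered orbits consequently differ in $z$ by at most $5/|a|$. Restricting to an interval of that radius and rescaling, we may assume $a_1,a_2\ge-5$. The estimates remain valid for $|z|,|y|<R/10$.

At fixed $X$, (C2) shows that $\partial p_i/\partial z$ is a positive constant times $p_y$. Also
$$J:=\partial Y/\partial z\,|_X=Y_z+\chi'Y_y .$$
To obtain (C3), we must control $J$.

*Case 1: $\max(a_1,a_2)\ge10$.* Here $J=(a_1+a_2)(1\pm O(\delta))$ and $a_1+a_2\ge5$.

- If $a_1\ge10$, use the coordinates $(X,y)$, with $z=\chi^{-1}(X+y)$ and core $|X-\chi(0)|\le2a_1$, $|y|\le2$.
- If $a_1<10$, use the coordinates $(X,z)$, with core $|X-\chi(0)|\le14$, $|z|\le1$.

Either choice gives, after rescaling, a chart based at $i$.

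*Case 2: $a_1,a_2<10$.* Use the coordinates $(X,z)$ with the same core as just above. In these coordinates, $Y_X=-1\pm O(\delta)$ and $Y_z=J$, and both $J$ and $J_X$ are $O(1)$. The function $J$ may vanish, but by Lemma 3(ii) it is at least $2^{-O(\beta)}$ at every covered orbit. We show that $X$ hardly moves while $J$ is small.

Let $m$ be a power of two between $2^{-O(\beta)}$ and $O(1)$. Let $\tilde J$ be a polynomial of degree $O(\beta)$ that is within $m$ of $J$ on the core. A cylindrical decomposition [4] splits the part of the core where $\tilde J\le3m$ into $\mathrm{poly}(\beta)$ cells. Each cell is a point, a monotone arc, or a region between two monotone graphs.

Two covered orbits in one cell are joined inside it by a path along which $X$ and $z$ are nondecreasing. Integrating $dY$ along this path gives
$$0\le\Delta Y\le-\tfrac12\Delta X+8m,$$
so $\Delta X\le16m$. Hence the $X$-values of all covered orbits with $m\le J\le2m$ lie in $\mathrm{poly}(\beta)$ intervals of length $\delta m$.

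For the centre $X^\circ$ of each such interval, apply Lemma 4 to $J(X^\circ,\cdot)$ with this $m$. Cut the run at the ends of all these $X$-intervals and $z$-intervals, for all $m$.

In a resulting run, choose a covered orbit, and let $J^\circ\in[m,2m]$ be its value of $J$. The whole run lies in the product of the $X$-interval and the $z$-interval belonging to this orbit. On the doubled complex bidisc, $J=J^\circ(1\pm O(\delta))$. So this bidisc is a chart based at $i$.

All radii and scale factors used above lie between $2^{-O(\beta)}$ and $2^{O(\beta)}$, which gives the size bound. ∎

### 3.4 Putting the parts together

**Proof of Lemma 2.** Start from Lemma 5 and join adjacent intervals in $\lceil\log_2k\rceil$ rounds. Each round multiplies $W$ and $\beta$ by a constant, so both remain $\mathrm{poly}(b)$. Each round therefore multiplies the number of runs by $\mathrm{poly}(b)$. We end with $b^{O(\log n)}$ runs, each covered by $\mathrm{poly}(b)$ charts for $[0,k]$ based at $0$. Normalize these charts as in Step 1.

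Every orbit satisfies
$$z_0=0,\qquad\tau=z_k+\vartheta p_k/2,\qquad E(\tau)=v+\vartheta p_k^2/4 .$$
In a chart, $\tau$ and $E$ are thus given by holomorphic functions of $y$ that are bounded by $2^{\mathrm{poly}(b)}$. The momentum $p_0=2\vartheta z_1$ increases both with $y$ and along the run. So every interval of $y$ covers an interval of the run.

Apply Lemma 4 to $d\tau/dy$ with $m=\vartheta$, and consider one resulting interval.

- If $|d\tau/dy|\le\vartheta$ at its centre, then $\tau$ varies by $O(\vartheta)$, and a constant approximates $V_0$. The same holds on the removed intervals.
- Otherwise $\tau(y)$ has a holomorphic inverse on a disc at least twice as large as the range of $\tau$. A Taylor polynomial of degree $\mathrm{poly}(b)$ then approximates $E$ within $2^{-2b}$. ∎

**Theorem 1.** *A $(1+\varepsilon)$-approximation of the Euclidean integral Fréchet distance of two polygonal curves, in any dimension, can be computed in $N^{O(\log n)}$ time.*

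**Proof.** Compression accepts every interval on which $V$ is within $e_0$ of a polynomial of degree at most $r$. Indeed, $G$ is then within $3e$ of that polynomial, and the Lebesgue constant of the nodes is at most $r+1$. In particular, compression accepts intervals that contain no breakpoint from Lemma 2, and intervals shorter than $2^{-O(b)}$. It therefore produces $b^{O(\log n)}$ pieces, and the total time is $b^{O(\log n)}$.

The error grows by a factor $O(r)$ per diagonal of cells, so the final error is $2^{-b}b^{O(n)}$.

If the ordinary Fréchet distance is zero, then $\mathcal F_S=0$. Otherwise it is at least $2^{-O(B)}$, being one of the critical values of [2]. Every monotone path then contains a point of at least this weight. Since $w$ is 1-Lipschitz in the 1-norm, $\mathcal F_S\ge2^{-O(B)}$. Hence $b=\Theta(N^2)$ suffices. ∎

## 4 A Matching Lower Bound

We first reduce 3-SAT to minimizing the energy of a chain of nonlinear springs. We then realize every such chain by two plane curves. The notation of this section is independent of Section 3.

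### 4.1 Spring chains

A *spring* is a function $\Lambda$ with $\Lambda(0)=\Lambda'(0)=0$ and
$$\Lambda''(u)=\frac{2\alpha}{\sqrt{1+(u/\sigma)^2}},\qquad\alpha,\sigma>0 .$$
This is the law that the Euclidean norm produces when two curves pass each other closely in opposite directions. A *chain* is a function
$$F(z_0,\dots,z_k)=\sum_{i=0}^kU_i(z_i)+\sum_{i=1}^k\Lambda_i(z_i-z_{i-1}),\qquad z_i\in I=[-1,1],$$
where the $U_i$ are polynomials of degree at most two and the springs share one value of $\sigma$. We choose $\sigma$ last, sufficiently small.

Let $E(a,b)$ be the minimum of $F$ subject to $z_0=a$ and $z_k=b$. The chain *$e$-simulates* a function $V$ if:

- (S1) $E(a,b)\ge V(a)+|b-a|/e-e$ for all $a,b\in I$;
- (S2) for every $a$ with $|a|\le1-e$, some $b$ satisfies $E(a,b)\le V(a)+e$.

In (S2) we necessarily have $|b-a|\le2e^2$. Chains are concatenated by identifying the last variable of one with the first variable of the next. Three facts follow directly from the definition.

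- A chain with $k=0$ simulates any quadratic polynomial, for every $e$.
- If $|V-\tilde V|\le e/2$, then an $e/2$-simulation of $\tilde V$ is an $e$-simulation of $V$.
- If $q$ functions are $M$-Lipschitz, with $M\ge1\ge e$, then concatenating $e/(2qM)$-simulations of them gives an $e$-simulation of their sum.

An *exponential sum* is a function $H(p)=\sum_jw_j\exp(c_jp)$ with all $w_j>0$ and $c_j\ne0$. The next lemma applies an arbitrarily long exponential sum to $V'$ while using $V$ only twice.

**Lemma 7.** *Let $M\ge10$ and $|V'|,|V''|\le M$ on $I$. Suppose that $\sum_jw_j|c_j|\exp(c_jp)\le M-1$ whenever $p$ is within $1/2$ of $V'(I)$. From $M^{-8}$-simulations of $W$, $M^6V$ and $-M^6V$, and one spring per term of $H$, we obtain an $M^{-1}$-simulation of $W-H(V')$.*

**Proof.** Add a positive multiple of $\exp(-c_jp)$ to the $j$th term so that it becomes
$$h_j(p)=\frac{M^6\sigma}{|c_j|}\cosh(c_jp+d_j).$$
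The added coefficient is $M^{12}\sigma^2/(4c_j^2w_j)$. For small $\sigma$, the added terms and their derivatives total at most $M^{-8}$ in absolute value on the relevant range.

Differentiation shows that $u\mapsto\max_p(M^6pu-h_j(p))$ is a spring plus an affine function. The affine part can be absorbed into the $U_i$. Concatenate the chain for $W$, the chain for $M^6V$, these springs, and the chain for $-M^6V$. Let $a,a_1,a_2,a_3,b$ be the values at the ends of the four parts. Put
$$u=a_3-a_2,\qquad d=|a_1-a|+|a_2-a_1|+|b-a_3| .$$

For every $p$, the springs cost at least $M^6pu-\sum_j h_j(p)$. Write $V(a_3)-V(a_2)=V'(\xi)u$, where $|\xi-a|\le|u|+d$. Take $p=V'(\xi)+M^{-3}\operatorname{sgn}u$. The total cost is then at least
$$W(a)-H(V'(a))+(M^3-M^2)|u|+(M^8-M^7-M^2)d-M^{-2}-4M^{-8},$$
which gives (S1).

For (S2), take $p=V'(a)$, extend spring $j$ by $M^{-6}h_j'(p)$, and use (S2) in the three given chains. At the ends of these chains and along the springs, all values stay within $2M^{-5}$ of $a$, so these choices are admissible. The springs cost exactly $M^6pu-\sum_j h_j(p)$. By Taylor's formula, $M^6(V(a_3)-V(a_1))$ is within $5M^{-3}$ of $M^6pu$. The total error is below $1/M$. ∎

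Exponential sums are convex, so Lemma 7 contributes only concave functions of $V'$. The next lemma removes this restriction.

**Lemma 8.** *Let $g$ be a polynomial of degree at most $\beta$ whose coefficients are bounded by $2^\beta$. In $\mathrm{poly}(\beta)$ time we can find constants $C_0$ and $0<C\le2^{O(\beta)}$, and an exponential sum $H$ with all $c_j<0$ and $\sum_j w_j|c_j|\le2^{O(\beta)}$, such that*
$$|C_0-Cu-H(u^2)-g(u)|\le2^{-\beta-1}\qquad(1\le u\le3).$$

**Proof.** The Taylor series of $g'(y^{-1/2})$ at $y=1$ converges geometrically on $[1/9,1]$. Hence
$$g'(u)=\sum_{i\le O(\beta)}\gamma_iu^{-2i}\pm2^{-\beta-4},\qquad|\gamma_i|\le2^{O(\beta)} .$$
Put $q(x)=\sum_i\gamma_ix^{2i}/\Gamma(i+\frac12)$. For complex $x$ we have $|q(x)|\le Q\exp(|x|^2/2)$, with $Q=2^{O(\beta)}$. For every $C$,
$$\int_{\mathbb R}\Big(\frac C{\sqrt\pi}+q(x)\Big)\exp(-x^2u^2)\,dx=\frac{C+g'(u)}u\pm2^{-\beta-4}.$$

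Take $X=\Theta(\sqrt\beta)$ sufficiently large and $C=4Q\exp(X^2/2)$. The integrand is then positive on $[-X,X]$.

Apply the midpoint rule with nodes $x_j=(j+\frac12)h$. Poisson summation, with the contour shifted to $\operatorname{Im}x=\pm1$, bounds its error by $2^{O(\beta)}\exp(-2\pi/h)$. The nodes outside $[-X,X]$ contribute $O(Q\exp(-X^2/2))$. With $1/h=O(\beta)$ we thus obtain positive weights $\omega_j$ such that
$$\sum_{|x_j|\le X}\omega_j\exp(-x_j^2u^2)=\frac{C+g'(u)}u\pm2^{-\beta-3}.$$
Multiply by $u$ and integrate from 1. The claim follows with $H(p)=\sum_j\omega_j\exp(-x_j^2p)/(2x_j^2)$. ∎

Let $u:I\to[1,3]$ be smooth with $|u'|\le2^\beta$, and let $V'=u^2$. Lemmas 7 and 8 give the following rule.

> $(\ast)$ A $2^{-\beta}$-simulation of $g(u)$ can be built from $\mathrm{poly}(\beta)$ springs and $2^{-O(\beta)}$-simulations of $-Cu$, $C'V$ and $-C'V$, where $C,C'\le2^{O(\beta)}$.

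**Lemma 9.** *Given a 3-CNF formula with $\nu$ variables and $O(\nu)$ clauses, we can construct in $2^{O(\sqrt\nu)}$ time a chain with rational parameters such that $\min F\le1/4$ if the formula is satisfiable, and $\min F\ge3/4$ otherwise.*

**Proof.** *Cosines.* We show how to $e$-simulate $A\cos(\omega z+\varphi)$ when $|A|,|\omega|,1/e\le2^{O(\nu)}$. Let $m=2^{\lceil\sqrt\nu\rceil+1}$. Say that such a request has weight $\beta\ge m+\nu$ if $|A|,1/e\le2^\beta$.

If $|\omega|>1$, put $\theta=(\omega z+\varphi)/m$ and $u=2+\cos\theta$. The target is $A\,\mathsf T_m(u-2)$, where $\mathsf T_m$ is the Chebyshev polynomial. We may take
$$V=\tfrac92z+\tfrac{4m}\omega\sin\theta+\tfrac m{4\omega}\sin2\theta .$$
So $(\ast)$ reduces the request to five requests of weight $O(\beta)$ and frequency at most $2|\omega|/m$.

If $|\omega|\le1$, put $u=z+2$ and replace the cosine by a Taylor polynomial of degree $O(\beta)$. Now $(\ast)$ requires only polynomials of degree at most three. For $c$ of sign opposite to $A'$, we have
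$$A'z^3=\text{quadratic}-6|A'||c|^{-3}\exp(cz)\pm O(|A'c|).$$
With $|c|=2^{-O(\beta)}$ small, Lemma 7 for $V=z^2/2$ simulates this function.

The recursion has depth $O(\sqrt\nu)$. It therefore makes $2^{O(\sqrt\nu)}$ requests, each of weight $2^{O(\sqrt\nu)}$. All parameters, including $\sigma$, need only $2^{O(\sqrt\nu)}$ bits.

*The formula.* Let $\|t\|$ be the distance from $t$ to the nearest integer, and put $x_j=1000^jz$. We form the following affine functions of $z$, called *tests*.

- For variable $j$, take $x_j-c$ for every multiple $c\in[0,1)$ of $1/100$ with $\|c\|\ge3/100$ and $\|c-\frac14\|\ge3/100$.
- For a clause, let $y$ be the sum of $x_j$ over its positive literals and of $\frac14-x_j$ over its negative literals. Take $y-i/100$ for $i=-6,\dots,6$.

Suppose that every test $t$ has $\|t\|>1/100$. Then each $x_j$ is within $2/100$ of $0$ or $\frac14$ modulo 1. Reading $\frac14$ as true satisfies every clause.

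Conversely, a satisfying assignment gives $z=\frac14\sum_{j\text{ true}}1000^{-j}$. Each $x_j$ is then within $1/1000$ of its intended value modulo 1, and every test has $\|t\|\ge1/50$.

Sum $(\cos\pi t/\cos(\pi/100))^{2q}$ over all tests, with $q=O(\log\nu)$ sufficiently large. If the formula is unsatisfiable, the sum is at least 1 everywhere. Otherwise it is at most $1/10$ at the point above. The sum consists of $O(\nu\log\nu)$ cosines of the kind already treated. A $1/10$-simulation of it, with finely rounded parameters, is the required chain. ∎

### 4.2 Construction of the curves

Fix a chain. Add fixed variables $z_{-1}=z_{k+1}=0$ and springs $\Lambda_0,\Lambda_{k+1}$ with $\alpha=1/100$. This raises $\min F$ by at most $1/50$. Let $\alpha_i$ be the parameter of $\Lambda_i$.

We choose, in this order:

- a small absolute constant $\delta$;
- a height $Z$, where $\log Z$ is a large constant times $k+1$;
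- a large integer $K$.

Put
$$\ell=2^{-K-1},\qquad\eta=3^{-K},\qquad\lambda=2\eta/\sigma .$$
The notation $O^*(\cdot)$ hides factors that are independent of $K$ and at most exponential in a polynomial of the chain's bit length. We write $o(1)$ for $O^*(c^K)$ with an absolute constant $c<1$. A polynomially large $K$ thus makes all such terms as small as we need.

The curve $T_1$ stays below the horizontal coordinate axis, and $T_2$ stays above it. They nearly touch at *contacts* $o_0,\dots,o_{k+1}$ on this axis, with abscissas $0,6,4,10,8,\dots$. Block $i$ joins $o_i$ to $o_{i+1}$ and has width $2L$, where $L\in\{3,1\}$. The two blocks at a contact lie on the same side of it.

At $o_i$ we use local coordinates $(t,h)$. Here $t$ is the horizontal offset, counted positive towards the blocks, and $h$ is the distance from the axis. We define three pieces.

- The *tooth* is the segment $h=\eta+\alpha_i\ell(t-\ell)$, $-\ell/2\le t\le\ell$.
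- The *ramp* has the vertices $(2^{-j}-\ell,\,3^{-j})$ for $j=K,\dots,0$, followed by $(1-\ell,2)$, $(0,100)$ and the *tip* $(-s,Z)$.
- The *descent* runs from the tip back to $(0,100)$ and on to $(L+\mu,L/10)$.

The doubly traversed segment at the tip is the *spike*.

In block $i$, let $(X,Y)=(T_1,T_2)$ if $i$ is even, and $(X,Y)=(T_2,T_1)$ otherwise. When we discuss a block, $x$ and $y$ denote arc length on $X$ and $Y$.

- The curve $X$ traverses its tooth at $o_i$ with $t$ decreasing. It moves vertically to $h=D$, crosses the block horizontally, and returns vertically to the end $t=-\ell/2$ of its tooth at $o_{i+1}$.
- The curve $Y$ traverses its tooth at $o_i$ with $t$ increasing, then the ramp and the descent. It follows the *middle tooth* from $(L+\mu,L/10)$ back to $(L-\mu,L/10)$. Finally it traverses a descent and a ramp at $o_{i+1}$ in reverse.

At $o_0$, the curve $Y$ starts at $t=0$. At $o_{k+1}$, both curves end with their teeth, and $X$ stops at $t=0$.

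Each tip has its own $s\in[-300,300]$. Each block has its own $D\in[L,10L]$ and $\mu=O^*(\lambda)$. These parameters are fixed in Section 4.4.

A *staircase* is a matching that proceeds as follows in every block.

1. $X$ waits near $o_i$ while $Y$ moves to its middle tooth.
2. $Y$ waits there while $X$ moves to a point near $o_{i+1}$.
3. $X$ waits there while $Y$ moves to a point near $o_{i+1}$.

Here "near" means on the tooth or the ramp, within distance $\delta$ of the contact. The matching begins with $X$ moving to its first waiting point, and ends symmetrically. In the *central staircase*, all waiting points have $t=0$ or are midpoints of middle teeth.

### 4.3 The shape of a shortest path

**Lemma 10.** *Some shortest path is a staircase.*

**Proof.** Let $\pi$ be a shortest path.

*The spikes locate $\pi$.* A spike point at height $h$ has distance at least $h$ from the other curve. It also has $|t|\le300h/Z$. So the central staircase costs at most $\int_{\text{spikes}}h+O(k+1)$.

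Suppose that a spike point with $h\le\sqrt Z$ is matched to a point at distance at least $\delta$ from its contact. It then pays $h+\Omega(\delta^2/h)$. If this happened at all such heights on one traversal of a spike, the excess would be $\Omega(\delta^2\log Z)$, which is too large.

So both traversals contain a point with $h\le\sqrt Z$ that is matched within $\delta$ of the contact. The other curve meets this $\delta$-disc in a single arc. Hence the tip is matched to that arc as well.

*The tip is not matched to the vertical edge.* Consider the tip of $Y$ at $o_i$; the tip at $o_{i+1}$ is symmetric. Suppose that it is matched beyond the end $x_e$ of the tooth of $X$. Let $(x^*,y^*)\in\pi$ be the point just found on the descent. Replace the part of $\pi$ from $x=x_e$ to $(x^*,y^*)$ by a path that goes first up and then right. By (1), the length changes by
$$\int_{x_e}^{x^*}\Big(w(x,y^*)-w(x,y(x))-\int_{y(x)}^{y^*}w_x\,dy\Big)dx,$$
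where $y(x)$ describes $\pi$. Here $w_x\ge0$ everywhere, and $w_x\ge0.9$ on the spike.

The bracket is nonpositive when $y(x)$ is past the tip. Otherwise it is at most $2\sqrt Z-0.9(Z-\sqrt Z)<0$. This contradicts optimality.

Thus every tip is matched near its contact. These points of $\pi$ divide it into parts, which we straighten separately.

*Between the two tips at one contact.* Both curves are on their teeth or ramps. Orient these pieces towards the tips. Consider one point on each curve, $(t,h)$ and $(t',h')$. Let their directions make angles $\phi\le\phi'$ with the $t$-axis. Then $\rho$ is the sum of the two directional derivatives of $w$, so
$$w\rho=2\sin\tfrac{\phi+\phi'}2\Big((h+h')\cos\tfrac{\phi'-\phi}2-(t'-t)\sin\tfrac{\phi'-\phi}2\Big).$$

Every point of a tooth or ramp satisfies $h'\ge(t'+\ell)\tan(\phi'/2)$. On each of the first $K$ ramp edges, this holds because $\tan\phi'$ is twice the initial value of $h'/(t'+\ell)$, and this ratio increases along the edge. On the tooth it follows from $\ell^2=o(\eta)$. On the remaining edges it is immediate.

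This gives $\rho\ge0$ if $t\ge-\ell$. If $t<-\ell$, the first point is on the spike. Then both edges are nearly vertical, $|t|\le h$ and $|t'|\le h'$, so again $\rho\ge0$.

By (1), it is optimal for the arriving curve to move first and the departing curve second. The same argument applies at $o_0$ and $o_{k+1}$.

*Between the two tips of one block.* Let $x$ range over $[x_0,x_1]$. Let $y_m$ be a position of $Y$ at which $X$ passes the middle of the block, clamped to the middle tooth. Let $\pi'$ go up to $y_m$, then right, then up.

By (1) and symmetry, $\pi'$ is no longer than $\pi$ provided that
$$\int_{x_0}^x\rho=\int_{x_0}^xw_y+w(x_0,y)-w(x,y)\le0\tag{4}$$
holds in two situations:

- $y$ is on the first descent and $x$ is arbitrary;
- $y$ is on the middle tooth and $x$ is before the middle of the block.

On the descent, $w_y\le-1/40$ for all $x$. This is clear on the spike. On the last edge, let $\Delta h\ge L/10$ be the vertical offset between the two points. The point of $Y$ is at most $11\Delta h$ further along the block than the point of $X$, and $w\le22\Delta h$. The edge has slope of magnitude at least 33, and the bound follows.

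On the middle tooth, the same bound holds until $X$ reaches its horizontal edge. From there to the middle of the block, $w_y\le o(1)$.

Until $X$ reaches its horizontal edge, we also have $w_x\ge-1/100$. Indeed, $X$ either moves straight away from the axis, or is within $\delta$ of $o_i$ and moves almost in the direction of decreasing $t$. So $\rho<0$ there, and (4) holds.

From then on, $\int_{x_0}^xw_y\le-1/50$. Moreover $w(x,y)\ge w(x_0,y)-3\delta$. To see this, note that a spike point at height $h$ is within $h+\delta$ of $o_i$. Any other relevant point of $Y$ has $0\le t\le L+\mu$, while the point of $X$ has $h\ge L$ or $t\ge2L-\delta$. This proves (4). ∎

### 4.4 The length of a staircase

**Lemma 11.** *In time polynomial in the bit length of the chain, we can choose rational values of $s,D,\mu$ and compute a number $S_0$ such that*
$$\mathcal F_S(T_1,T_2)=S_0+\ell\lambda^2\big(\min F+o(1)\big).$$

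**Proof.** Let $S$ be the length of a staircase. In block $i$, let $a_i$ and $b_i$ be the rightward offsets of the waiting points of $X$ from $o_i$ and $o_{i+1}$. Let $m_i$ be the leftward offset of the waiting point of $Y$ from the middle. Thus $|m_i|\le\mu$. Put $b_{-1}=a_{k+1}=0$.

We first assume that all offsets are $O^*(\lambda)$, and justify this at the end. By (1), only consecutive waiting points interact. Their mixed derivative is, up to sign, the value of $\rho$ at the corner between them. We always express $\rho$ per unit of horizontal offset on the teeth.

*The contacts.* Let $t,t'$ be the local coordinates of the two waiting points at $o_i$. On the two teeth, $h+h'=2\eta(1+O^*((3/4)^K))$. Therefore
$$\rho=\ell\,\Lambda_i''\big((t-t')/\lambda\big)\,\big(1+O^*((3/4)^K)\big).\tag{5}$$
The interaction term $-\int_0^t\int_0^{t'}\rho$ equals
$$\ell\lambda^2\Big(\Lambda_i\big(\tfrac{t-t'}\lambda\big)-\Lambda_i\big(\tfrac t\lambda\big)-\Lambda_i\big(\tfrac{t'}\lambda\big)+o(1)\Big).\tag{6}$$

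Now let only $t$ vary, with all other offsets zero. Then $\partial S/\partial t$ is the integral of $\rho$ along $Y$, from $t'=0$ to the midpoint of the middle tooth. By (5), the tooth contributes
$$\mathrm{const}+\ell\lambda\Lambda_i'(t/\lambda)+o(\ell\lambda).$$

Let $A$ be the derivative at $t=0$ of the remaining contribution. Up to sign and scale, $\rho$ is the inner product of $X'+Y'$ with the unit vector between the two points. The ramp edge with index $j$ has length $O(2^{-j})$, lies at distance $\Omega(2^{-j})$, and has $|X'+Y'|=O((2/3)^j)$. Hence $A=O^*(1)$, and the second derivative of the remaining contribution is $O^*((4/3)^K)$.

Since $\lambda(4/3)^K=o(\ell)$, we obtain
$$\partial S/\partial t=f+At+\ell\lambda\Lambda_i'(t/\lambda)+o(\ell\lambda),\tag{7}$$
where $f$ is the value at $0$. The same holds for $t'$. After integration, the spring terms in (7) cancel the last two spring terms in (6).

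We can also write $\partial S/\partial t$ as $\int\partial_tw\,dy$ plus boundary terms that are 3-Lipschitz in $t$. The function $w$ is convex in $t$, and $\partial_t^2w$ is about $1/h$ on the spike. Hence $A\ge\log Z-O(1)$, and $\partial S/\partial t$ increases at rate at least $\log Z-O(1)$ on the whole tooth.

The spike contributes about $2s$ to $f$, with derivative at least 1 in $s$. Everything else contributes at most 210 in absolute value. So we can choose each $s$ such that $f=0$.

*The middle tooth.* Let $A,A'$ be the coefficients in (7) belonging to $a_i,b_i$. The interactions with $m_i$ are $-ra_im_i$ and $-r'b_im_i$, where $r,r'=20/\sqrt{101}+o(1)$. The terms in $m_i$ alone are $gm_i+Gm_i^2/2$. In all three expansions the remainder is $O^*(\lambda^3)=o(\ell\lambda^2)$.

If the teeth at the contacts were horizontal, $g$ would vanish by symmetry. Thus $g=O^*(\ell^2)$. Direct integration of $G=\int w_{yy}\,dx+w_y(x_0)-w_y(x_1)$ gives
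$$G=\psi\big(\tfrac DL+\tfrac1{10}\big)-\psi\big(\tfrac1{10}\big)+o(1),\qquad\psi(d)=2\operatorname{arsinh}d+\frac{2(1-d)}{\sqrt{1+d^2}} .$$
This is below $-0.2$ for $D=L$ and above 2 for $D=10L$.

*Choice of the parameters.* With horizontal teeth and $\mu=0$, the block would be mirror symmetric. Let $A^\circ,r^\circ$ be the coefficients in that case, and put $\mu=\lambda A^\circ/r^\circ$. Restoring the slopes and $\mu$ changes $f$ by $o(1)$. It therefore changes the two values of $s$, and hence $A,A',r,r'$, by $o(1)$. Consequently
$$r\mu/A=\lambda(1+o(1)),\qquad r'\mu/A'=\lambda(1+o(1)).$$

Choose $D$ such that
$$G=r^2/A+r'^2/A'+\ell(\lambda/\mu)^2U_i'' .$$
This is possible because the right side lies in $(0,1)$.

Finally, change $s$ at the first tip of the block so that the coefficient $f_i$ of $a_i$ satisfies
$$f_ir/A+g=\ell\lambda^2U_i'(0)/\mu .$$
Both $f_i$ and the change in $s$ are $O^*(\ell^2)$. So $f_i=o(\lambda)$, and $A$ changes by only $O^*(\ell^2)$, which affects the equation for $G$ by $o(\ell)$.

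Each choice amounts to solving one equation by bisection, and polynomially many bits suffice.

Put $z_i=m_i/\mu\in I$. Completing squares gives a computable constant $S_0$ with
$$S=S_0+\sum_i\Big(\tfrac A2(a_i-\bar a_i)^2+\tfrac{A'}2(b_i-\bar b_i)^2\Big)+\ell\lambda^2\Big(\sum_iU_i(z_i)+\sum_i\Lambda_i\big(\tfrac{a_i-b_{i-1}}\lambda\big)+o(1)\Big).$$
Here $\bar a_i=(rm_i-f_i)/A$ and $\bar b_i=r'm_i/A'$ both equal $\lambda(z_i+o(1))$.

The spring terms are $O^*(\ell\lambda)$-Lipschitz in the offsets. So leaving $\bar a_i,\bar b_i$ saves at most $O^*(\ell^2\lambda^2)$. The minimum over these staircases is therefore as claimed.

*Confinement.* It remains to show that a shortest staircase has offsets $O^*(\lambda)$. At a contact, let $t$ be the larger of the two local coordinates.

Suppose that $t>\ell$. The corresponding waiting point is on a ramp edge, whose angle $\phi$ is small but $\Omega(t^{0.6})$. Compare the derivative of $S$ along this edge, towards the tip, with the derivative along the tooth in the central staircase. The latter is $O^*(\ell^2)$.

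Moving the waiting points to their actual positions turns the unit vector to a point at distance $d$ by $O(\min(1,t/d))$. In total this changes the derivative by $O(t\log(Z/t))$. Turning the direction of motion to the angle $\phi$ increases the derivative by $\Omega(Z\phi)$, because of the spike. So the derivative is positive, and moving towards the tooth shortens the staircase. This is a contradiction.

Hence both waiting points are on the teeth. Now let $t$ be the one of larger absolute value. The derivative $\partial S/\partial t$ increases at rate at least 1 in $t$. It depends on the other contact offset by $O^*(\ell)|t|$, and on the middle offset by $O(\mu)$. Unless $|t|=O^*(\lambda)$, it has the sign of $t$, again contradicting optimality.

Lemma 10 completes the proof. ∎

### 4.5 Putting the parts together

**Theorem 2.** *Unless ETH fails, no algorithm computes a $(1+\varepsilon)$-approximation of the Euclidean integral Fréchet distance of two plane polygonal curves in $N^{o(\log n)}$ time.*

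**Proof.** Apply Lemmas 9 and 11 to a formula with $\nu$ variables and $O(\nu)$ clauses. The curves have $n,B\le2^{O(\sqrt\nu)}$.

If the formula is satisfiable, their distance is at most $S_0+\ell\lambda^2/3$. Otherwise it is at least $S_0+2\ell\lambda^2/3$. Since $\mathcal F_S\le2^{O(B)}$, some $\varepsilon$ with $\log(1/\varepsilon)\le2^{O(\sqrt\nu)}$ separates the two cases.

A running time of $N^{o(\log n)}$ would then decide the formula in $2^{o(\nu)}$ time. ∎

## 5 Conclusion

Under ETH, computing the Euclidean integral Fréchet distance to high precision takes $N^{\Theta(\log n)}$ time. The hard instances use both an exponentially small $\varepsilon$ and an exponentially large ratio $\zeta$ of segment lengths. The lower bound therefore says nothing about schemes that are polynomial in $1/\varepsilon$. It also leaves open whether the running time can be made polynomial in $B$, $\zeta$ and $\log(1/\varepsilon)$.
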